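\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[matrix,arrow]{xy}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\mI}{\mathbb I}
\newcommand{\bO}{\mathbf O}
\newcommand{\bB}{\mathbf B}
\newcommand{\pp}{\mathbin{\square}}
\newcommand{\tphi}{\widetilde\varphi}
\newcommand{\Lmon}{L^{\mathrm{mon}}}
\newcommand{\Modr}{\mathrm{Mod}\mbox{-}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
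\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Monoidal Quillen equivalences with arbitrary units]
{Lifting monoidal Quillen equivalences\\ with arbitrary units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schwede and Shipley showed that a weak monoidal Quillen equivalence lifts to
monoids and modules when both unit objects are cofibrant. We remove the
hypothesis on the units without replacing it by another one, and we allow
non-symmetric products. For enriched categories we prove the converse: a
Quillen equivalence with lax monoidal right adjoint lifts only if it is weak
monoidal. We also give a necessary and sufficient condition for lifting to
algebras over a large class of colored operads, and apply it to
$\Sigma$-cofibrant operads and to commutative monoids.
\end{abstract}

\subjclass[2020]{55U35; 18N40, 18M05, 18M60}
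\keywords{Monoidal model category, Quillen equivalence, unit axiom, operad}
\maketitle

\section{Introduction}

The starting point of this paper is the lifting theorem of Schwede and
Shipley \cite[Thm.~3.12]{SS03}. It concerns a Quillen equivalence
$\lambda\colon\cD\rightleftarrows\cC:R$ between symmetric monoidal model
categories which is \emph{weak monoidal}: the right adjoint is lax monoidal,
and the left adjoint preserves the product and the unit in the derived sense.
If the two unit objects are cofibrant, then $R$ induces Quillen equivalences
on monoids and on modules. We show that the condition on the units is
superfluous, and we determine exactly when such a lift is an equivalence.

Units often fail to be cofibrant. This happens for positive model structures
on spectra, for equivariant model structures and for bimodules over a
differential graded algebra. The known extensions of the lifting theorem
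trade cofibrancy of the units for other assumptions. Muro
\cite[Appendices]{Mu14} works with cofibrantly generated categories satisfying
the monoid axiom, and adds a \emph{strong unit axiom} for the categories and a
\emph{pseudo-cofibrant} and an \emph{$\mI$-cofibrant axiom} for $\lambda$. In
\cite{Mu15} he uses a \emph{very strong unit axiom} to make the units
cofibrant. Both methods need $\lambda(\mI_\cD)\to\mI_\cC$ to be a weak
equivalence, which already fails for restriction from a finite group to a
normalizer; see Section~\ref{sec-example}. Pavlov and Scholbach
\cite[Thm.~8.10]{PS18} avoid this requirement. They treat symmetric monoidal
pairs between tractable model categories which satisfy a smallness condition
and are left proper if the unit is not cofibrant.

The following theorem needs none of these additional assumptions. As in
\cite{SS03}, the model structures on monoids, modules and algebras are assumed
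to exist and to be created by the forgetful functors.

\begin{theorem}\label{thm-intro}
Let $\lambda\colon\cD\rightleftarrows\cC:R$ be a Quillen equivalence between
monoidal model categories, with $R$ lax monoidal. The products need not be
symmetric and the units need not be cofibrant.
\begin{enumerate}
\item If the pair is weak monoidal, then $R$ induces Quillen equivalences on
monoids, on enriched categories with any fixed set of objects, and between the
modules over a cofibrant monoid $B$ in $\cD$ and over its image $\Lmon B$ in
$\cC$.
\item Conversely, if $R$ induces a Quillen equivalence on enriched categories
with a fixed set of at least three objects, then the pair is weak monoidal. If
$\cC$ and $\cD$ are pointed, then a Quillen equivalence on monoids suffices.
\item Suppose that $\cC$, $\cD$ and $R$ are symmetric. Let $O$ and $P$ be tame
colored operads in $\cD$ and $\cC$, and let $O\to RP$ be an operad morphism.
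Then $R$ induces a Quillen equivalence between $P$-algebras and $O$-algebras if
and only if the comparison map of free algebras
\[ \lambda\bigl((O\circ X)^c\bigr)\longrightarrow P\circ\lambda X \]
is a weak equivalence for all cofibrant $X$. Here $(-)^c$ is a cofibrant
replacement of the underlying objects.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are contained in Theorems \ref{thm-main}
and~\ref{thm-enriched}, which also treat modules over non-cofibrant monoids.
Part (3) is Theorem~\ref{thm-operads}. Tameness (Definition~\ref{def-tame}) is
a condition on each operad separately and does not involve the adjunction. It
holds for $\Sigma$-cofibrant operads, for the commutative operad under White's
strong commutative monoid axiom \cite{Wh17}, and for every operad in simplicial
sets, simplicial modules, chain complexes or symmetric spectra.

Sufficient conditions for lifting to operadic algebras are given in
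\cite{Mu14}, in \cite[Thm.~8.10]{PS18}, by Mandell \cite[\S9]{Ma19} for a list
of specific adjunctions, and by White and Yau \cite{WY19}. The last of these
assumes entrywise cofibrant operads, generating cofibrations with cofibrant
sources, and either $\Sigma$-cofibrancy or an equivariant strengthening of weak
monoidality. It also covers semi-model structures, which we do not discuss.
For the identity adjunction and a weak equivalence of operads, the criterion
in part (3) is that of \cite[Thm.~7.5]{PS18}. It is also the criterion suggested
by the $\infty$-categorical Barr--Beck theorem \cite[4.7.3.16]{HA}, which we do
not use.

We keep the cell induction of \cite{SS03} and, like \cite{PS18}, compare the
structured left adjoint with the derived functor of $\lambda$. Two observations
let the induction run in this generality. First, tensoring with a cofibrant
replacement of the unit always \emph{reflects} weak equivalences
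(Proposition~\ref{prop-unit}). It follows that Muro's strong unit axiom always
holds, and that the monoid axiom implies his very strong unit axiom. Second, an
equivalence between coproducts restricts to an equivalence on each summand
after mapping into any object that receives a map from the coproduct
(Lemma~\ref{lem-matched}). This lets us pass from free algebras to arbitrary
cell attachments, even in unpointed categories.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec-example} describes an example in which the comparison map of
\cite{SS03} is not a weak equivalence. Section~\ref{sec-main} has the
definitions, the results about the unit, and the statements of the two lifting
theorems. In Section~\ref{sec-revisited} we complete the example and show that
Quillen invariance cannot be omitted from the statement about modules. The
lifting theorems are proved in Section~\ref{sec-proofs}. Enriched categories
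and the converse are the subject of Section~\ref{sec-enriched}, and
Section~\ref{sec-applications} treats particular classes of operads. All
modules are right modules, all model categories have small limits and colimits,
and all transfinite sequences are continuous at limit ordinals.

\section{Restriction to a normalizer}\label{sec-example}

Let $H$ be a subgroup of a finite group $G$. We write $\cS(G,H)$ for the
category of $G$-simplicial sets with the following model structure. A weak
equivalence is a map which is a weak equivalence on $H$-fixed points. A
cofibration is an injection such that the stabilizer of each simplex outside
the image is conjugate to a subgroup of $H$.

The functor $(-)^H$ preserves products, filtered colimits and pushouts along
injections. Hence this model structure exists by \cite[A.2.6.13]{HTT}, applied
to the generating cofibrations $G/K\times(\partial\Delta^n\to\Delta^n)$ for
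$K\le H$. For the same reason the cartesian product satisfies the pushout
product, unit and monoid axioms. The unit is a point, and it is cofibrant only
if $H=G$.

Let $N$ be the normalizer of $H$. Restriction
$R\colon\cS(G,H)\to\cS(N,H)$ is strong monoidal, and it preserves and reflects
weak equivalences. Its left adjoint $\lambda=G\times_N-$ preserves cofibrations
and satisfies
\[ (\lambda X)^H\ \cong\coprod_{gN,\ g^{-1}Hg\le N}X^{g^{-1}Hg}. \]
If $g\notin N$, then $g^{-1}Hg$ is not contained in $H$, so every cofibration of
$\cS(N,H)$ is an isomorphism on the corresponding summand. Thus $\lambda$ is a
left Quillen functor, and $X^H\to(\lambda X)^H$ is an isomorphism for cofibrant
$X$. It follows that $(\lambda,R)$ is a weak monoidal Quillen equivalence.

Now take $G=\Sigma_4$ and $H=\langle(12)\rangle$, so that
$N=\langle(12),(34)\rangle$. Then $\lambda(*)=G/N$ has two $H$-fixed points, and
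$\lambda(*)\to *$ is not a weak equivalence. The proof in \cite{SS03} rests on
showing that $\lambda B\to\Lmon B$ is a weak equivalence for every cell monoid
$B$. Here that statement is false for the initial monoid.

\section{Lifting without cofibrant units}\label{sec-main}

\subsection{Monoidal model categories and Quillen pairs}

Our terminology is that of \cite[\S3]{SS03}, except that we do not assume
symmetry. A \emph{cofibrant replacement} $X^c\to X$ is a weak equivalence with
cofibrant source.

A \emph{monoidal model category} is a model category with a biclosed monoidal
structure $(\otimes,\mI)$ subject to two axioms. The \emph{pushout product
axiom} says that the pushout product $f\pp g$ of two cofibrations is a
cofibration, which is trivial if $f$ or $g$ is. The \emph{unit axiom} says that
$q\otimes X$ and $X\otimes q$ are weak equivalences for cofibrant $X$, where
$q\colon\mI^c\to\mI$ is one, and then any, cofibrant replacement.

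Let $\lambda\colon\cD\rightleftarrows\cC:R$ be a Quillen pair between such
categories. A lax monoidal structure on $R$ corresponds to an oplax monoidal
structure
\[ \tphi\colon\lambda(X\otimes X')\to\lambda X\otimes\lambda X',\qquad
   \tilde\nu\colon\lambda(\mI_\cD)\to\mI_\cC . \]
The pair is \emph{weak monoidal} if
\begin{itemize}
\item[(i)] $\tphi$ is a weak equivalence for cofibrant $X$ and $X'$, and
\item[(ii)] the composite $\lambda(\mI_\cD^c)\to\lambda(\mI_\cD)\to\mI_\cC$ is a
weak equivalence.
\end{itemize}

Consider a forgetful functor to a model category, with left adjoint $T$. A
\emph{cell object} is one built from the initial object by a transfinite
composite of cobase changes of maps $Tf$, for cofibrations $f$. The functor
\emph{creates a model structure} if its source has a model structure whose weak
equivalences and fibrations are the underlying ones, and whose cofibrant
objects are the retracts of cell objects.

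\emph{Quillen invariance holds} in $\cC$ if model structures are created for the
modules over every monoid, and restriction along every weak equivalence of
monoids is a right Quillen equivalence.

\subsection{Consequences of the unit axiom}

\begin{proposition}\label{prop-unit}
Let $q\colon\mI^c\to\mI$ be a cofibrant replacement of the unit in a monoidal
model category.
\begin{enumerate}
\item The functors $\mI^c\otimes-$ and $-\otimes\mI^c$ reflect weak equivalences.
\item If $-\otimes X$ takes trivial cofibrations between cofibrant objects to
weak equivalences, then $q\otimes X$ is a weak equivalence. The same holds with
the factors reversed.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to treat one order of the factors.

(1) Given $f\colon X\to Y$, choose a map $f^c\colon X^c\to Y^c$ of cofibrant
replacements over it. In the diagram
\[\xymatrix@C=14mm{
\mI^c\otimes X^c\ar[r]\ar[d]_{\mI^c\otimes f^c}&
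\mI^c\otimes X\ar[r]^-{q\otimes X}\ar[d]^{\mI^c\otimes f}&X\ar[d]^f\\
\mI^c\otimes Y^c\ar[r]&\mI^c\otimes Y\ar[r]_-{q\otimes Y}&Y}\]
the upper composite equals $\mI^c\otimes X^c\to X^c\to X$, which is a weak
equivalence by the unit axiom. The same is true of the lower composite. So $f$
is a retract of $\mI^c\otimes f$ in the homotopy category. If $\mI^c\otimes f$ is
a weak equivalence, then $f$ becomes an isomorphism there, and hence is a weak
equivalence.

(2) The map $\mI^c\otimes q\colon\mI^c\otimes\mI^c\to\mI^c$ is a weak equivalence
between cofibrant objects. By Ken Brown's lemma \cite[1.1.12]{Ho99},
$\mI^c\otimes q\otimes X$ is a weak equivalence. Now apply (1).
\end{proof}

Under the monoid axiom \cite[3.3]{SS00}, part (2) applies to every $X$, and its
conclusion is the very strong unit axiom. In \cite{Mu15} the reflection
property is instead deduced from that axiom, by an argument partly due to
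White.

Following \cite{Mu15}, we call $f$ a \emph{pseudo-cofibration} if $f\pp g$ and
$g\pp f$ are cofibrations for every cofibration $g$, and are trivial when $g$
is. An object $X$ is \emph{pseudo-cofibrant} if $\emptyset\to X$ is a
pseudo-cofibration, that is, if $X\otimes-$ and $-\otimes X$ are left Quillen
functors. The pseudo-cofibrations include the cofibrations and
$\emptyset\to\mI$. They are closed under cobase change, transfinite composition,
retracts and pushout products.

Part (2) applies to all pseudo-cofibrant objects, and this is the strong unit
axiom of \cite[Def.~A.9]{Mu14}. These objects were introduced by Lewis and
Mandell \cite{LM07}, who call them semicofibrant and also work with the ordinary
unit axiom alone. The invariance properties of pseudo-cofibrant objects
recorded in this section overlap with their study in \cite[\S6]{LM07}.

\begin{definition}
Let $\cH$ be a class of maps in a model category which contains the cofibrations
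and is closed under cobase change and transfinite composition. An
\emph{$\cH$-object} is an object $X$ with $\emptyset\to X$ in $\cH$. An
\emph{$\cH$-diagram} is either a span $X_2\leftarrow X_0\to X_1$ of $\cH$-objects
with $X_0\to X_1$ in $\cH$, or a transfinite sequence of $\cH$-objects and maps
in $\cH$. We call $\cH$ a \emph{gluing class} if every objectwise weak
equivalence between $\cH$-diagrams induces a weak equivalence of colimits.
\end{definition}

This is a variant of the familiar axioms for a cofibration category. The
cofibrations form a gluing class by \cite[1.1.12, 5.1.5, 5.2.6]{Ho99}.

\begin{lemma}\label{lem-pseudo}
In a monoidal model category the pseudo-cofibrations form a gluing class. The
tensor product of two weak equivalences between pseudo-cofibrant objects is a
weak equivalence.
\end{lemma}

\begin{proof}
The functor $\mI^c\otimes-$ preserves colimits and takes pseudo-cofibrations to
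cofibrations. By Proposition~\ref{prop-unit} it preserves weak equivalences
between pseudo-cofibrant objects and reflects all weak equivalences. So the
gluing property follows from that of the cofibrations.

Let $u$ be a weak equivalence between pseudo-cofibrant objects and let $Y$ be
pseudo-cofibrant. Then $\mI^c\otimes u$ is a weak equivalence between cofibrant
objects. Hence $\mI^c\otimes u\otimes Y$, and therefore $u\otimes Y$, is a weak
equivalence. The argument for $Y\otimes u$ is the mirror image.
\end{proof}

\subsection{Monoids and modules}

A lax monoidal right adjoint $R$ induces a functor on monoids, whose left
adjoint we denote by $\Lmon$. For every monoid homomorphism $B\to RA$ it also
induces a right adjoint $R\colon\Modr A\to\Modr B$. These left adjoints, and the
one for operadic algebras below, exist by the adjoint lifting theorem
\cite[4.5.6]{Bo94}. Indeed, the relevant monads preserve reflexive coequalizers
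and filtered colimits, so their categories of algebras are cocomplete.

\begin{theorem}\label{thm-main}
Let $\lambda\colon\cD\rightleftarrows\cC:R$ be a weak monoidal Quillen
equivalence between arbitrary monoidal model categories.
\begin{enumerate}
\item Let $B$ be a retract of a cell monoid in $\cD$. If model structures are
created for modules over $B$ and over $\Lmon B$, then
$R\colon\Modr\Lmon B\to\Modr B$ is a right Quillen equivalence.
\item Suppose that in both $\cC$ and $\cD$ a model structure is created for
monoids and Quillen invariance holds. If $B\to RA$ is a monoid homomorphism
whose adjoint $\lambda(B^c)\to A$ is a weak equivalence, then
$R\colon\Modr A\to\Modr B$ is a right Quillen equivalence. This applies to
$B=RA$ if $A$ is fibrant, or if $R$ preserves weak equivalences between monoids.
\item If model structures are created for monoids in $\cC$ and $\cD$, then
$(\Lmon,R)$ is a Quillen equivalence between them.
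\end{enumerate}
\end{theorem}

The model structures on monoids in part (2) are also used in the proof of
\cite[Thm.~3.12\,(2)]{SS03}, although they are not listed in its statement.

\subsection{A criterion for algebras over operads}

Let $O$ be a symmetric operad with set of colors $\Lambda$ in a symmetric
monoidal model category $\cD$. We write $O(e;d)$ for the object of operations
with a tuple $e$ of input colors and output color $d$. The stabilizer $\Aut(e)$
of $e$ in the symmetric group acts on it. The tuple consisting of $n$ copies of
$c$ is written $c^n$. The free algebra on $X\in\cD^\Lambda$ is given by
\begin{equation}\label{eq-free}
(O\circ X)_d\ =\ \coprod_{[e]}\,O(e;d)\otimes_{\Aut(e)}
(X_{e_1}\otimes\dots\otimes X_{e_n}),
\end{equation}
where the coproduct is over tuples up to permutation. The \emph{enveloping
operad} $O_B$ of an algebra $B$ is the operad whose algebras are the $O$-algebras
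under $B$. We set $f^{\square0}=(\emptyset\to\mI)$.

\begin{definition}\label{def-tame}
The operad $O$ is \emph{tame} if some gluing class contains the maps
\[ O_B(c^{i+j};d)\otimes_{\Sigma_i\times\Sigma_j}
   \bigl(X^{\otimes i}\otimes f^{\square j}\bigr) \]
for all cell algebras $B$, colors $c,d$, integers $i,j\ge0$, cofibrant objects
$X$ and cofibrations $f$.
\end{definition}

\begin{theorem}\label{thm-operads}
Let $\lambda\colon\cD\rightleftarrows\cC:R$ be a Quillen equivalence between
symmetric monoidal model categories, with $R$ lax symmetric monoidal. Let $O$
and $P$ be tame $\Lambda$-colored operads in $\cD$ and $\cC$ for whose algebras
model structures are created, and let $O\to RP$ be an operad morphism. Then the
following are equivalent.
\begin{enumerate}
\item The functor $R$ from $P$-algebras to $O$-algebras is a right Quillen
equivalence.
\item For every cofibrant $X\in\cD^\Lambda$, the natural map
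$\lambda((O\circ X)^c)\to P\circ\lambda X$ is a weak equivalence in
$\cC^\Lambda$.
\end{enumerate}
\end{theorem}

The pair is not assumed to be weak monoidal in this theorem.

\section{The normalizer revisited, and a counterexample}\label{sec-revisited}

The categories $\cS(G,H)$ and $\cS(N,H)$ of Section~\ref{sec-example} are
combinatorial and satisfy the monoid axiom. So model structures are created for
monoids and modules \cite[4.1]{SS00}. By Theorem~\ref{thm-main}, restriction is a
right Quillen equivalence from simplicial monoids with $G$-action to simplicial
monoids with $N$-action, where weak equivalences are tested on $H$-fixed points.
The same holds for modules over $\Lmon B$ and $B$ whenever $B$ is cofibrant.

Unlike the hypothesis on the units, Quillen invariance cannot be deleted from
the theorem. A classical badly pointed space shows this.

\begin{example}
Let $R$ be the singular complex functor from pointed compactly generated spaces
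to pointed simplicial sets, both with the smash product. The subspace
$A=\{0\}\cup\{1/n\mid n\ge1\}$ of $\mathbb R$, based at $0$, is a fibrant monoid
under multiplication. A model structure is created for $A$-modules by the path
object argument \cite[2.3]{SS00}. The smallness it requires holds because
relative cell modules have the based homotopy extension property, and so are
closed inclusions.

If $R\colon\Modr A\to\Modr RA$ were a right Quillen equivalence, then
$|S^1\wedge RA|\to|S^1|\wedge A$ would be a weak equivalence, by
Lemma~\ref{lem-lift} below applied to the free module on $S^1$. But $RA$ is
discrete, so the source is a countable wedge of circles. The target is the
Hawaiian earring, whose fundamental group is uncountable.
\end{example}

\section{Proofs}\label{sec-proofs}

Throughout this section $\lambda\colon\cD\rightleftarrows\cC:R$ is a Quillen
equivalence between monoidal model categories, and $R$ is lax monoidal.

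\subsection{Matched objects}

We carry out the cell inductions in $\cD$ and $\cC$ together by working in the
comma category $\cE$. Its objects are triples $Z=(X,Y,\chi)$ with $X\in\cD$,
$Y\in\cC$ and $\chi\colon\lambda X\to Y$; we often omit $\chi$. Limits and
colimits in $\cE$ are formed componentwise. The category is monoidal, with unit
$(\mI_\cD,\mI_\cC,\tilde\nu)$ and product
\[ (X,Y,\chi)\otimes(X',Y',\chi')=
   \bigl(X\otimes X',\,Y\otimes Y',\,(\chi\otimes\chi')\circ\tphi\bigr). \]
It is biclosed: on either side, the function object from $(X,Y)$ to $(X',Y')$ is
\[ \bigl(\Hom(X,X')\times_{\Hom(X,RY')}R\Hom(Y,Y'),\ \Hom(Y,Y')\bigr). \]
It is symmetric if $\cC$, $\cD$ and $R$ are. For $X\in\cD$ we put
$\wh X=(X,\lambda X,\mathrm{id})$.

The terms weak equivalence, cofibration, cofibrant and pseudo-cofibration are
applied to $\cE$ componentwise. Given gluing classes in $\cD$ and $\cC$, we write
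$\cH$ for both of them, and also for the class of maps in $\cE$ whose components
lie in them.

A map $(X',Y')\to(X,Y)$ factors as a cofibration followed by a weak equivalence.
To see this, first factor $X'\to X''\to X$, and then factor
$Y'\amalg_{\lambda X'}\lambda X''\to Y''\to Y$. In particular, every $Z$ has a
cofibrant replacement $Z^c=(X^c,Y^c,\chi^c)$. Up to isomorphism, $\chi^c$
represents the map $\mathbb L\lambda X\to Y$ in $\Ho(\cC)$, which is natural
in $Z$.

For each fibrant $W\in\cC$ choose a simplicial frame $W_*$, and put
$\map(-,W)=\cC(-,W_*)$. This functor takes colimits to limits, cofibrations to
Kan fibrations, and weak equivalences between cofibrant objects to weak
equivalences. Moreover $\pi_0\map(Y,W)=[Y,W]$ for cofibrant $Y$; see
\cite[\S5.4]{Ho99}.

\begin{definition}
An object $Z$ of $\cE$ is \emph{matched} if $\chi^c$ is a weak equivalence, and
\emph{$W$-matched} if $\map(\chi^c,W)$ is a weak equivalence. It \emph{maps to
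$W$} if $[\lambda X^c,W]$ is not empty.
\end{definition}

These properties do not depend on the replacement and are invariant under weak
equivalence. A retract of a matched object is matched, and $\wh X$ is matched if
$X$ is cofibrant. If $Z$ maps to $W$, then so does the source of any map
$Z'\to Z$.

\begin{lemma}\label{lem-matched}
\begin{enumerate}
\item A matched object is $W$-matched for all $W$. An object which is $W$-matched
for every $W$ to which it maps is matched.
\item The colimit of an $\cH$-diagram of $W$-matched objects is $W$-matched, and
so is every coproduct of $W$-matched $\cH$-objects. The same holds for matched
objects.
\item Let $Z_1$ and $Z_2$ be $\cH$-objects. If $Z_1\amalg Z_2$ is $W$-matched and
maps to $W$, then $Z_1$ is $W$-matched.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim is clear. For the second, $[Y^c,W]\to[\lambda X^c,W]$ is
bijective by hypothesis if the target is not empty. Otherwise both sets are
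empty. So $\chi^c$ is an isomorphism in $\Ho(\cC)$.

(2) Using the factorization above, construct an objectwise weak equivalence
$Z^c_\bullet\to Z_\bullet$ from a diagram of the same shape consisting of
cofibrant objects and cofibrations. At a limit ordinal take the colimit of the
earlier terms, which is a cofibrant replacement by the gluing property. By the
same property, the colimit of $Z^c_\bullet$ is a cofibrant replacement of the
colimit of $Z_\bullet$.

Now $\map(\chi^c_\bullet,W)$ is an objectwise weak equivalence between cospans,
or continuous towers, of Kan fibrations between Kan complexes. So it induces a
weak equivalence of limits, as required. A coproduct is built by a transfinite
sequence of pushouts along the maps $\emptyset\to Z_i$, so that case follows by
induction. The statement for matched objects follows from (1).

(3) By the gluing property, $Z_1^c\amalg Z_2^c$ is a cofibrant replacement of
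$Z_1\amalg Z_2$. Hence $\map(\chi_1^c,W)\times\map(\chi_2^c,W)$ is a weak
equivalence. Its target is not empty, so neither is its source. A vertex of
$\map(Y_2^c,W)$ then exhibits $\map(\chi_1^c,W)$ as a retract of this weak
equivalence.
\end{proof}

A monoid in $\cE$ is a pair of monoids $(B,A)$ with a homomorphism $B\to RA$. In
the symmetric case, an operad in $\cE$ is a pair of operads $(O,P)$ with a
morphism $O\to RP$. We consider three kinds of \emph{structured objects}:
monoids, modules over such a pair $(B,A)$, and algebras over such a pair $(O,P)$.
In each case $T$ denotes the free functors and $L$ the left adjoint of the lift
of $R$. Filtered colimits of structured objects are formed on underlying
objects.

A structured object of $\cE$ is a pair $(M,N)$ of structured objects with a
homomorphism $M\to RN$. For a structured object $M$ of $\cD$, let
$\overline M=(M,LM)$, with the adjunction unit as homomorphism. The functor
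$M\mapsto\overline M$ is left adjoint to the first projection, as is
$X\mapsto\wh X$. Therefore it preserves colimits, and $\overline{TX}\cong T\wh X$.
In particular, $L$ takes cell objects to cell objects. We call $M$
\emph{matched} if the underlying object of $\overline M$ is matched, in every
color if there are several.

\begin{lemma}\label{lem-lift}
Suppose that model structures are created for the structured objects of $\cD$
and $\cC$. Then $(L,R)$ is a Quillen equivalence if and only if every cell object
is matched.
\end{lemma}

\begin{proof}
The lift of $R$ preserves fibrations and trivial fibrations. Let $M$ be
cofibrant and $N$ fibrant, and let $LM\to N$ be a homomorphism. Since
$(\lambda,R)$ is a Quillen equivalence, the adjoint $M\to RN$ is a weak
equivalence if and only if the composite $\lambda(M^c)\to LM\to N$ is one.

If all cell objects are matched, then so is $M$. The last condition then says
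that $LM\to N$ is a weak equivalence, so $(L,R)$ is a Quillen equivalence. For
the converse, take $LM\to N$ to be a fibrant replacement.
\end{proof}

The next lemma replaces any assumption about the sources of cofibrations. We
write $T_c$ for the free functor in the color $c$; for monoids and modules there
is only one color.

\begin{lemma}\label{lem-cells}
\begin{enumerate}
\item Let $X$ be an $\cH$-object of $\cD$ and $X\to X'$ a cofibration. There are a
cofibration $K\to K'$ between cofibrant objects, a map $K\to X$ and a weak
equivalence $X\amalg_KK'\to X'$ under $X$. Every left Quillen functor on the
under category $X/\cD$ preserves this weak equivalence.
\item In the situation of Lemma~\ref{lem-lift}, let $M$ be a cell object such that
$M_c$ is an $\cH$-object. Suppose that all pushouts $M\amalg_{T_cK}T_cK'$ along
cofibrations $K\to K'$ between cofibrant objects are matched. Then the same
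holds for arbitrary cofibrations.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K\to X$ be a cofibrant replacement, and factor $K\to X'$ as a cofibration
$K\to K'$ followed by a weak equivalence. The gluing property for the spans
$K\leftarrow K\to K'$ and $X\leftarrow K\to K'$ shows that $K'\to X\amalg_KK'$ is a
weak equivalence. Hence so is $X\amalg_KK'\to X'$. Its source and target are
cofibrant in $X/\cD$, so Ken Brown's lemma applies.

(2) The functor $F(V)=M\amalg_{T_cM_c}T_cV$, from $M_c/\cD$ to structured objects
under $M$, is left adjoint to evaluation at $c$. So it is a left Quillen functor.
It takes $M_c\amalg_KK'$ to $M\amalg_{T_cK}T_cK'$. By (1), a pushout $M'$ along an
arbitrary cofibration therefore receives a weak equivalence from a pushout $M''$
along a cofibration between cofibrant objects. Both are cofibrant, so $L$
preserves this weak equivalence. Thus $\overline{M''}\to\overline{M'}$ is a weak
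equivalence, and $M'$ is matched.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

Call an object of $\cE$ \emph{good} if it is pseudo-cofibrant and matched. A
\emph{good map} is a pseudo-cofibration between good objects. By Lemmas
\ref{lem-pseudo} and~\ref{lem-matched}\,(2), good maps are closed under transfinite
composition and under cobase change along maps to good objects.

\begin{proposition}\label{prop-monoids}
Suppose that $(\lambda,R)$ is weak monoidal.
\begin{enumerate}
\item The unit of $\cE$ is good. Tensor products of good objects and pushout
products of good maps are good.
\item If $B$ is a retract of a cell monoid in $\cD$, then
$\overline B=(B,\Lmon B)$ is good.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The unit is matched by condition (ii). If $Z_1$ and $Z_2$ are good, then
$Z_1^c\otimes Z_2^c$ is a cofibrant replacement of $Z_1\otimes Z_2$ by
Lemma~\ref{lem-pseudo}. Its structure map
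\[ \lambda(X_1^c\otimes X_2^c)\xrightarrow{\ \tphi\ }
   \lambda X_1^c\otimes\lambda X_2^c
   \xrightarrow{\chi_1^c\otimes\chi_2^c}Y_1^c\otimes Y_2^c \]
is a composite of weak equivalences, so $Z_1\otimes Z_2$ is good. The source of
the pushout product of two good maps is a pushout of good objects along good
maps. So it is good as well.

(2) Good objects are closed under retracts, and the initial monoid in $\cE$ is
good. So it suffices to prove the following: if $\overline B$ is good and
$B'=B\amalg_{TK}TK'$ for a cofibration $K\to K'$, then
$\overline B\to\overline{B'}$ is a good map.

Write $(X,Y)$ for the underlying object of $\overline B$, and form the pushout
\[ g\colon\ \overline B\longrightarrow Z=\overline B\amalg_{\wh K}\wh{K'} \]
in $\cE$. This is a cofibration. With $X'=X\amalg_KK'$ we have
$Z=(X',\,Y\amalg_{\lambda X}\lambda X')$. We claim that $Z$ is matched. The functor
$V\mapsto Y\amalg_{\lambda X}\lambda V$ from $X/\cD$ to $Y/\cC$ is left Quillen. So
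by Lemma~\ref{lem-cells}\,(1), $Z$ is weakly equivalent to a pushout of the same
form in which $K$ and $K'$ are cofibrant. In that case $\wh K\to\wh{K'}$ is a good
map, which proves the claim. Hence $g$ is a good map.

The monoid $\overline{B'}$ is the pushout of
$\overline B\leftarrow T\wh K\to T\wh{K'}$, and hence also of
$\overline B\leftarrow T\overline B\to TZ$. We apply the filtration from the proof
of \cite[Lemma~6.2]{SS00} in the category $\cE$. Its construction does not use a
symmetry, as noted in the proof of \cite[Prop.~6.3]{SS03}. It expresses
$\overline B\to\overline{B'}$ as the composite of a sequence whose $n$-th map is a
cobase change of
\[ b\pp g\pp b\pp\cdots\pp g\pp b,\qquad b=(\emptyset\to\overline B), \]
with $n$ copies of $g$. These maps are good by (1). By induction on $n$ every map
of the sequence is good, and so is the composite.
\end{proof}

For modules there is a criterion which uses neither weak monoidality nor
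Quillen invariance.

\begin{proposition}\label{prop-modules}
Let $\bB=(B,A)$ be a monoid in $\cE$ such that model structures are created for
modules over $B$ and $A$. Suppose that $-\otimes B$ and $-\otimes A$ take
cofibrations into gluing classes. Then $R\colon\Modr A\to\Modr B$ is a right
Quillen equivalence if and only if $\wh X\otimes\bB$ is matched for every
cofibrant $X\in\cD$.
\end{proposition}

\begin{proof}
The condition says that free modules on cofibrant objects are matched, so it is
necessary by Lemma~\ref{lem-lift}.

Suppose that it holds. Colimits of modules are formed on underlying objects. So
for a cell module $M$, the map $\emptyset\to\overline M$ is a transfinite composite
of cobase changes of maps $\wh f\otimes\bB$, which lie in $\cH$. We show by
induction that every stage is matched. Limit stages are covered by
Lemma~\ref{lem-matched}\,(2). If $M$ is matched and $K\to K'$ is a cofibration
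between cofibrant objects, then
$\overline M\leftarrow\wh K\otimes\bB\to\wh{K'}\otimes\bB$ is an $\cH$-diagram of
matched objects, so its pushout is matched. Lemma~\ref{lem-cells}\,(2) extends
this to all cofibrations. Now apply Lemma~\ref{lem-lift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
(3) Combine Proposition~\ref{prop-monoids}\,(2) with Lemma~\ref{lem-lift}.

(1) The monoid $\overline B$ is good. So $-\otimes B$ and $-\otimes\Lmon B$ preserve
cofibrations, and $\wh X\otimes\overline B$ is good for cofibrant $X$. Hence
Proposition~\ref{prop-modules} applies.

(2) We reduce to (1) as in \cite{SS03}. Choose a weak equivalence $B'\to B$ from a
cofibrant monoid. The induced map $\overline{B'}\to(B,A)$ has matched source and
target, and its first component is a weak equivalence. So its second component
$\Lmon B'\to A$ is a weak equivalence too. Consider the commutative square of
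right Quillen functors
\[\xymatrix{\Modr A\ar[r]\ar[d]_R&\Modr\Lmon B'\ar[d]^R\\
\Modr B\ar[r]&\Modr B'.}\]
The rows are right Quillen equivalences by Quillen invariance, and the right
column is one by (1). Hence so is the left column.

Finally, $(RA,A)$ is matched for fibrant $A$ because $(\lambda,R)$ is a Quillen
equivalence. If $R$ preserves weak equivalences between monoids and $A\to A^f$ is
a fibrant replacement of monoids, then $(RA,A)\to(RA^f,A^f)$ is a weak
equivalence. So $(RA,A)$ is again matched.
\end{proof}

\subsection{Proof of Theorem \ref{thm-operads}}

We use four standard facts about an operad $O$ in a complete and cocomplete
closed symmetric monoidal category. The filtrations go back to
\cite[\S12]{EM06}; for the colored case see \cite[\S4.3 and Prop.~5.3.2]{WY18}.
Let $f\colon K\to K'$ be a map and $c$ a color.

\begin{itemize}
\item[(a)] We have $O_B(\emptyset;d)=B_d$, and the enveloping operad of the initial
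algebra is $O$. The objects $O_B(e;d)$ are constructed from $O$ and $B$ by tensor
products and colimits. They preserve filtered colimits in $B$ and commute with
colimit preserving strong symmetric monoidal functors.
\item[(b)] If $B'=B\amalg_{T_cK}T_cK'$, then $O_B(e;d)\to O_{B'}(e;d)$ is
$\Aut(e)$-equivariantly the composite of a sequence whose $n$-th map, for
$n\ge1$, is a cobase change of $O_B(c^n,e;d)\otimes_{\Sigma_n}f^{\square n}$.
\item[(c)] In particular,
$O_{B\amalg T_cK}(e;d)\cong\coprod_{n\ge0}O_B(c^n,e;d)\otimes_{\Sigma_n}K^{\otimes n}$.
\item[(d)] There is a $\Sigma_n$-equivariant factorization
$K^{\otimes n}=Q^n_0\to\dots\to Q^n_n=K'^{\otimes n}$ of $f^{\otimes n}$. Its $j$-th
map is a cobase change of the map obtained from
$K^{\otimes(n-j)}\otimes f^{\square j}$ by induction from
$\Sigma_{n-j}\times\Sigma_j$ to $\Sigma_n$. Its last map is $f^{\square n}$.
\end{itemize}

We apply these facts to the operad $\bO=(O,P)$ in $\cE$, with gluing classes $\cH$
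which witness the tameness of $O$ and $P$. By (a), the components of
$\bO_{\overline B}$ are $O_B$ and $P_{LB}$. By tameness and (b), $\overline B_d$ is an
$\cH$-object for every cell algebra $B$, and attaching a cell to $B$ in one color
induces maps $\overline B_d\to\overline{B'}_d$ in $\cH$.

Call a cell algebra $B$ \emph{strongly matched} if $B\amalg TX$ is matched for every
cofibrant $X\in\cD^\Lambda$. In that case every such $B\amalg TX$ is again a
strongly matched cell algebra.

\begin{proposition}\label{prop-attach}
Let $B$ be a strongly matched cell algebra and $f\colon K\to K'$ a cofibration in
$\cD$. Then every pushout $B'=B\amalg_{T_cK}T_cK'$ is matched.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-cells}\,(2) we may assume that $K$ and $K'$ are cofibrant. Fix a
color $d$ and a fibrant $W$ such that $\overline{B'}_d$ maps to $W$. By
Lemma~\ref{lem-matched}\,(1) it suffices to show that $\overline{B'}_d$ is
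$W$-matched.

Let $\cU$ be the class of strongly matched cell algebras which admit a
homomorphism to $B'$. It contains $B$ and is closed under coproduct with $T_cK$
and with $T_cK'$. For $A\in\cU$, the object $\overline A_d$ is $W$-matched and maps
to $W$. Form the objects $Q^n_j$ of (d) from the map $\wh f$, and put
\[ A[n,j]=\bO_{\overline A}(c^n;d)\otimes_{\Sigma_n}Q^n_j\qquad(0\le j\le n). \]
By (d) and tameness, these are all $\cH$-objects. The map $A[n,n-1]\to A[n,n]$ is
\[ \ell_n(A)=\bO_{\overline A}(c^n;d)\otimes_{\Sigma_n}\wh f^{\,\square n}, \]
and it lies in $\cH$. We claim that its source and target are $W$-matched for all
$A\in\cU$ and all $n\ge1$.

By (c) we have
\begin{equation}\label{eq-sum}
\coprod_{m\ge0}A[m,m]\ \cong\ \bigl(\overline{A\amalg T_cK'}\bigr)_d .
\end{equation}
This object is $W$-matched and maps to $W$. So the target $A[n,n]$ is $W$-matched
by Lemma~\ref{lem-matched}\,(3).

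For the source we use induction on $n$, for all $A\in\cU$ at once. Put
$A'=A\amalg T_cK$ and
\[ F_j=\coprod_{m\ge0}A[m,\min(j,m)] . \]
By (c), $F_0\cong\overline{A'}_d$, which is $W$-matched. By (d), the map
$F_{j-1}\to F_j$ is a cobase change of
\[ \coprod_{i\ge0}\bO_{\overline A}(c^{i+j};d)\otimes_{\Sigma_i\times\Sigma_j}
   \bigl(\wh K^{\otimes i}\otimes\wh f^{\,\square j}\bigr). \]
By (c) with $e=c^j$, this coproduct is $\ell_j(A')$. For $j<n$, the inductive
hypothesis for $A'$ says that it is a map in $\cH$ between $W$-matched
$\cH$-objects. So $F_{n-1}$ is $W$-matched by Lemma~\ref{lem-matched}\,(2). It admits
a map to \eqref{eq-sum}, and therefore maps to $W$. Its summand for $m=n$ is
$A[n,n-1]$, which is thus $W$-matched by Lemma~\ref{lem-matched}\,(3). This proves
the claim.

By (b), $\overline{B'}_d$ is obtained from $\overline B_d$ by a sequence of cobase
changes of the maps $\ell_n(B)$. So it is $W$-matched by the claim and
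Lemma~\ref{lem-matched}\,(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-operads}]
Condition (2) says that free algebras on cofibrant objects are matched. These
are cell algebras, so (1) implies (2) by Lemma~\ref{lem-lift}.

Assume (2). By Lemma~\ref{lem-lift} it suffices to show that every cell algebra is
strongly matched. After well-ordering $\Lambda$, we can write a cofibration of
$\cD^\Lambda$ as a transfinite composite of cobase changes of cofibrations
concentrated in one color. So we may use induction over cells of this kind.

The initial algebra is strongly matched by (2). Suppose that $B$ is strongly
matched and that $B'$ is obtained from it by attaching one cell. For cofibrant
$X$, the algebra $B'\amalg TX$ is obtained by attaching the same cell to the
strongly matched algebra $B\amalg TX$. So it is matched by
Proposition~\ref{prop-attach}. At a limit stage $B=\operatorname{colim}B_\alpha$, the
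objects $(\overline{B_\alpha\amalg TX})_d$ form an $\cH$-diagram of matched objects
with colimit $(\overline{B\amalg TX})_d$. This colimit is matched by
Lemma~\ref{lem-matched}\,(2).
\end{proof}

\section{Enriched categories and the converse}\label{sec-enriched}

Fix a non-empty set $S$. As in \cite[\S6.2]{SS03}, the $\cC$-categories with
object set $S$ are the monoids in the category of graphs $\cC^{S\times S}$, with
product
\[ (G\otimes G')(i,j)=\coprod_{k\in S}G(k,j)\otimes G'(i,k). \]
Since Theorem~\ref{thm-main} does not require symmetry, it applies directly to
graphs. In particular, the first part of the next theorem removes the
hypothesis on the units from \cite[Thm.~6.5]{SS03}.

\begin{theorem}\label{thm-enriched}
Let $\lambda\colon\cD\rightleftarrows\cC:R$ be a Quillen equivalence between
monoidal model categories, with $R$ lax monoidal.
\begin{enumerate}
\item If the pair is weak monoidal, then all parts of Theorem~\ref{thm-main} hold
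with monoids replaced throughout by enriched categories with object set $S$.
\item Suppose that $S$ has at least three elements, or that $\cC$ and $\cD$ are
pointed. If model structures are created for enriched categories with object
set $S$, and $R$ induces a right Quillen equivalence between them, then the pair
is weak monoidal.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Give the biclosed categories of graphs the entrywise model structures. The
entries of a pushout product are coproducts of pushout products, so the pushout
product axiom holds. The graph with $\mI^c$ on the diagonal and $\emptyset$
elsewhere is a cofibrant replacement of the unit. Tensoring with it is tensoring
entrywise with $\mI^c$, so the unit axiom holds. This replacement also shows that
the entrywise Quillen equivalence satisfies (ii). The entries of its oplax
structure map are coproducts of maps $\tphi$, so it satisfies (i). Thus
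Theorem~\ref{thm-main} applies.

A module over an enriched category in the category of graphs is an $S$-indexed
family of modules in the usual sense. So the module categories in
Theorem~\ref{thm-main} are the $S$-fold powers of the usual ones. The hypotheses
pass to these powers, and a Quillen pair is a Quillen equivalence if its $S$-fold
power is.

(2) By Lemma~\ref{lem-lift}, every cell category is matched in every entry. For
the initial category the diagonal entries give the unit of $\cE$, so (ii) holds.
Condition (i) says that $\wh X\otimes\wh{X'}$ is matched for cofibrant $X$ and $X'$.

Suppose that $0,1,2$ are distinct elements of $S$. Let $G$ be the graph with
$G(1,2)=X$, $G(0,1)=X'$ and all other entries initial. Then the $(0,2)$-entry of
$\overline{TG}=T\wh G$ is $\wh X\otimes\wh{X'}$.

In the pointed case, let $G$ have $X\amalg X'$ in one diagonal entry and the
initial object elsewhere. Then $\wh X\otimes\wh{X'}$ is a summand, and hence a
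retract, of that entry of $T\wh G$. In both cases it is matched.
\end{proof}

Some assumption is needed in (2). Let $\cC$ and $\cD$ be the poset $[0,1]$, with
the isomorphisms as weak equivalences and with products $\min(x,y)$ and $xy$
respectively. The identity $\cC\to\cD$ is lax monoidal, and each category has
just one monoid. But the pair is not weak monoidal. For Quillen
\emph{adjunctions} of enriched categories in the absence of weak monoidality,
see Strong \cite{St26}.

\section{Some classes of tame operads}\label{sec-applications}

In this section all monoidal categories and lax monoidal functors are
symmetric.

\subsection{Operads with free actions}

Let $\cC$ be cofibrantly generated, so that the objects with an action of a
finite group $G$ have a projective model structure. Call a $G$-map $u$ a
\emph{$G$-pseudo-cofibration} if the following holds for every subgroup $H\le G$:
whenever an $H$-map $g$ is a cofibration or trivial cofibration in $\cC$, the map
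$u\pp g$ is a projective cofibration or trivial cofibration of $H$-objects,
respectively.

This class is closed under cobase change, transfinite composition, retracts and
restriction to subgroups. It contains the free map $G\cdot v$ on any
pseudo-cofibration $v$, because $(G\cdot v)\pp g\cong G\cdot(v\pp g)$ as $H$-maps.
So it contains $\emptyset\to G\cdot\mI$ and all projective cofibrations.

Call an operad \emph{$\Sigma$-pseudo-cofibrant} if every map $\emptyset\to O(e;d)$ is
an $\Aut(e)$-pseudo-cofibration. This includes the operads with projectively
cofibrant entries, and also those in which an entry $O(c;c)$ instead receives a
cofibration from $\mI$.

\begin{corollary}\label{cor-sigma}
Let $\lambda\colon\cD\rightleftarrows\cC:R$ be a weak monoidal Quillen equivalence
between cofibrantly generated monoidal model categories. Let $O$ and $P$ be
$\Sigma$-pseudo-cofibrant operads, and let $O\to RP$ be a morphism such that all
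maps $\lambda(O(e;d)^c)\to P(e;d)$ are weak equivalences. If model structures are
created for their algebras, then $R$ is a right Quillen equivalence from
$P$-algebras to $O$-algebras.
\end{corollary}

\begin{proof}
Let $\emptyset\to A$ be a $(G'\times G)$-pseudo-cofibration, and let $g'$ be a $G'$-map
which is a pseudo-cofibration. Then $A\otimes_{G'}g'$ is a $G$-pseudo-cofibration.
Indeed, for $H$ and $g$ as above, $A\otimes(g'\pp g)$ is a projective cofibration of
$(G'\times H)$-objects, trivial if $g$ is, and passage to $G'$-orbits is a left
Quillen functor.

With (a) and (b), this shows by cell induction that $O_B$ is
$\Sigma$-pseudo-cofibrant for every cell algebra $B$. Taking
$G'=\Sigma_i\times\Sigma_j$ and $G$ trivial then shows that the maps in
Definition~\ref{def-tame} are pseudo-cofibrations. So $O$ is tame by
Lemma~\ref{lem-pseudo}, and likewise $P$.

Let $X\in\cD^\Lambda$ be cofibrant. By hypothesis $\bO(e;d)$ is good, so
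\[ Z=\bO(e;d)\otimes\wh X_{e_1}\otimes\dots\otimes\wh X_{e_n} \]
is good by Proposition~\ref{prop-monoids}\,(1). If $n\ge1$, both components of $Z$
are projectively cofibrant $\Aut(e)$-objects. The structure map of $Z$ is then a
weak equivalence between projectively cofibrant objects, so $Z/\Aut(e)$ is
cofibrant and matched. If $n=0$, the group is trivial. Thus every summand of the
free algebra \eqref{eq-free} for $\bO$ and $\wh X$ is good. Their coproduct is
matched by Lemma~\ref{lem-matched}\,(2), and Theorem~\ref{thm-operads} applies.
\end{proof}

A colored operad of sets on which the symmetric groups act freely gives such a
pair $(O,P)$, by taking coproducts of copies of the unit of $\cE$. Non-symmetric
operads and symmetric operads are themselves the algebras over operads of this
kind \cite[\S1.5]{BM07}. So a weak monoidal Quillen equivalence as in the
corollary lifts to both categories of operads whenever their model structures
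are created. For non-symmetric operads, this is \cite[Thm.~1.1]{Mu14} without
cofibrant units and without the three axioms that replace them there.

\subsection{Commutative monoids}

Write $\Sym X=\coprod_{n\ge0}\Sym^nX$, where $\Sym^nX=X^{\otimes n}/\Sigma_n$. The
hypothesis on cofibrations below is one half of the strong commutative monoid
axiom of \cite{Wh17}, where lifting along strong monoidal left adjoints is also
studied.

\begin{corollary}
Let $\lambda\colon\cD\rightleftarrows\cC:R$ be a Quillen equivalence between
monoidal model categories, with $R$ lax monoidal. Suppose that in both
categories $f^{\square n}/\Sigma_n$ is a cofibration for all cofibrations $f$ and
all $n\ge1$, and that model structures are created for commutative monoids. Then
$R$ is a right Quillen equivalence on commutative monoids if and only if
$\lambda((\Sym X)^c)\to\Sym(\lambda X)$ is a weak equivalence for all cofibrant $X$.

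This condition holds if the pair satisfies \textup{(ii)} and the maps
$\lambda\Sym^nX\to\Sym^n\lambda X$ are weak equivalences for all cofibrant $X$ and
all $n\ge1$.
\end{corollary}

\begin{proof}
The enveloping operad of a commutative monoid $B$ is $B$ in every arity, with the
trivial action. By (b), every cell object $B$ is therefore pseudo-cofibrant. The
maps in Definition~\ref{def-tame} are
$B\otimes\Sym^iX\otimes(f^{\square j}/\Sigma_j)$, which are pseudo-cofibrations. So
Theorem~\ref{thm-operads} applies. Under the last set of conditions, $\Sym\wh X$ is
a coproduct of good objects, and hence is matched.
\end{proof}

\subsection{Further examples}

Suppose that $A\otimes_{\Sigma_n}f^{\square n}$ is a cofibration whenever $f$ is a
cofibration and $A$ is a $\Sigma_n$-object which is cofibrant in $\cC$. This is
among the conditions used in \cite{WY18,WY19}. Then every entrywise cofibrant
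operad is tame with respect to the cofibrations. Indeed, (a) and (b) show that
$O_B$ is entrywise cofibrant for every cell algebra $B$. One then applies the
assumption first to $\Sigma_i$ and $\emptyset\to X$, and next to $\Sigma_j$ and $f$.

Finally, every operad is tame with respect to the monomorphisms in each of the
following categories: simplicial sets; symmetric spectra of simplicial sets,
with the stable or positive stable model structure; and simplicial modules or
chain complexes over a commutative ring, with the projective model structure.

In the first two cases the monomorphisms are the cofibrations of a model
structure with the same weak equivalences, so they form a gluing class. The
product of any object with a cofibration is a monomorphism; for spectra, see
\cite[\S5.3]{HSS} for both facts. Passage to orbits preserves injections of sets,
and tameness follows.

In the last two cases the monomorphisms form a gluing class by the five lemma
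and the exactness of filtered colimits. A cofibration $f$ splits once the
simplicial operators or the differential are forgotten. Then $f^{\square j}$ splits
$\Sigma_j$-equivariantly, so the maps in Definition~\ref{def-tame} are injective.

For Quillen equivalences between categories of these kinds,
Theorem~\ref{thm-operads} therefore applies to all operads whose algebras carry
created model structures.

\begin{thebibliography}{WY19}

\bibitem[BM07]{BM07}
C.~Berger and I.~Moerdijk, \emph{Resolution of coloured operads and rectification
of homotopy algebras}, Contemp. Math. \textbf{431} (2007), 31--58.

\bibitem[Bo94]{Bo94}
F.~Borceux, \emph{Handbook of categorical algebra 2}, Cambridge University Press,
1994.

\bibitem[EM06]{EM06}
A.~D.~Elmendorf and M.~A.~Mandell, \emph{Rings, modules, and algebras in infinite
loop space theory}, Adv. Math. \textbf{205} (2006), 163--228.

\bibitem[Ho99]{Ho99}
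M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. \textbf{63}, Amer. Math.
Soc., 1999.

\bibitem[HSS]{HSS}
M.~Hovey, B.~Shipley and J.~Smith, \emph{Symmetric spectra}, J. Amer. Math. Soc.
\textbf{13} (2000), 149--208.

\bibitem[LM07]{LM07}
L.~G.~Lewis, Jr. and M.~A.~Mandell, \emph{Modules in monoidal model categories},
J. Pure Appl. Algebra \textbf{210} (2007), 395--421.

\bibitem[Lu09]{HTT}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. \textbf{170}, Princeton
University Press, 2009.

\bibitem[Lu17]{HA}
J.~Lurie, \emph{Higher algebra}, preprint, 2017.

\bibitem[Ma19]{Ma19}
M.~A.~Mandell, \emph{Operads and operadic algebras in homotopy theory},
arXiv:1912.13047.

\bibitem[Mu14]{Mu14}
F.~Muro, \emph{Homotopy theory of non-symmetric operads, II: change of base
category and left properness}, Algebr. Geom. Topol. \textbf{14} (2014), 229--281.
Corrections: arXiv:1507.06644.

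\bibitem[Mu15]{Mu15}
F.~Muro, \emph{On the unit of a monoidal model category}, Topology Appl.
\textbf{191} (2015), 37--47.

\bibitem[PS18]{PS18}
D.~Pavlov and J.~Scholbach, \emph{Admissibility and rectification of colored
symmetric operads}, J. Topol. \textbf{11} (2018), 559--601; revised version
arXiv:1410.5675.

\bibitem[SS00]{SS00}
S.~Schwede and B.~Shipley, \emph{Algebras and modules in monoidal model
categories}, Proc. London Math. Soc. \textbf{80} (2000), 491--511.

\bibitem[SS03]{SS03}
S.~Schwede and B.~Shipley, \emph{Equivalences of monoidal model categories},
Algebr. Geom. Topol. \textbf{3} (2003), 287--334.

\bibitem[St26]{St26}
K.~Strong, \emph{Change of enrichment for monoidal model categories},
arXiv:2607.09612.

\bibitem[Wh17]{Wh17}
D.~White, \emph{Model structures on commutative monoids in general model
categories}, J. Pure Appl. Algebra \textbf{221} (2017), 3124--3168.

\bibitem[WY18]{WY18}
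D.~White and D.~Yau, \emph{Bousfield localization and algebras over colored
operads}, Appl. Categ. Structures \textbf{26} (2018), 153--203.

\bibitem[WY19]{WY19}
D.~White and D.~Yau, \emph{Homotopical adjoint lifting theorem}, Appl. Categ.
Structures \textbf{27} (2019), 385--426.

\end{thebibliography}
\end{document}
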